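# A short proof of the group reduction theorem for bounded cosine functions on UMD spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haase proved that if $A$ generates a bounded cosine function on a UMD space, then $i(-A)^{1/2}$ generates a bounded $C_0$-group. We deduce this from one exact integral identity, obtained by exchanging the two variables in a double integral. The proof is about a page long and gives a smaller bound for the group.

## 1. The theorem

Let $X$ be a complex Banach space. A *cosine function* is a strongly continuous map $C:\mathbb R\to\mathcal L(X)$ with $C(0)=I$ and

$$2C(t)C(s)=C(t+s)+C(t-s)\qquad(s,t\in\mathbb R).\tag{1}$$

If $C$ is bounded, its *generator* $A$ is determined by

$$\lambda(\lambda^2-A)^{-1}x=\int_0^\infty e^{-\lambda r}C(r)x\,dr\qquad(\lambda>0,\ x\in X).\tag{2}$$

We write $S(t)x=\int_0^tC(s)x\,ds$. By (1), $C$ is even, so $S$ is odd. If $X$ is a UMD space, $h$ denotes the norm of the Hilbert transform $H$ on $L^2(\mathbb R;X)$.

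**Theorem.** *Let $A$ generate a cosine function $C$ on a UMD space $X$, with $M=\sup_t\|C(t)\|<\infty$, and put $B=(-A)^{1/2}$. Then $iB$ generates a $C_0$-group $U$, and for all $t\in\mathbb R$,*

$$\|U(t)\|\le M+2hM^2,\qquad C(t)=\tfrac12\big(U(t)+U(-t)\big).$$

### Previous results

Fattorini [7] proved that the group exists, without a uniform bound; see [1, Theorem 3.16.7] for the UMD formulation. He proved boundedness on Hilbert spaces in [8]. Cioranescu and Keyantuo [5] approached the UMD case through boundary values of the holomorphic semigroup $e^{-zB}$.

Boundedness on all UMD spaces is due to Haase [11, Theorem 1.1], whose argument gives $\|U(t)\|\le5M^2(1+h)$. Later, Haase [12] treated unbounded groups and cosine functions by transference, and Chojnacki [4] proved a discrete analogue. The two proofs in [11] are the simplest previous proofs of the theorem that I know. Both proceed in four stages:

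1. Construct an unbounded functional calculus, with a convergence lemma.
2. Prove a transference principle for even measures.
3. Bound an approximating family of Fourier multipliers, built from $e^{-zB}$ or from sine integrals.
4. Identify the generator by comparing the new calculus with the sectorial calculus.

### What is new

We replace these stages by the identity

$$S(t)\int_0^N\frac{x-C(r)x}{r^2}\,dr=\frac{\pi}{N}\int_0^NC(t-s)\,H\big[\mathbf 1_{[0,N]}C(\cdot)x\big](s)\,ds,\tag{$*$}$$

valid for all $x\in D(A)$, $t\in\mathbb R$ and $N>0$. As $N\to\infty$, the left side tends to $\frac\pi2S(t)Bx$. The right side has norm at most $\pi hM^2\|x\|$. This bounds $U(t)=C(t)+iS(t)B$ directly.

The idea is as follows. For a group, the product $U(t-s)U(r)$ depends on $s,r$ only through $s-r$. For a cosine function, (1) produces an extra term depending on $s+r$. That term is symmetric in $s$ and $r$, whereas the Hilbert kernel $1/(s-r)$ is antisymmetric. Its integral over a square is therefore exactly zero.

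The formula for $U$ and its connection with the Hilbert transform go back to Fattorini [7]. Truncating an orbit and averaging is Calderón's device [3], which Haase [11] adapted to cosine functions. Steps 1 and 3 below are routine; for the relation between fractional powers and cosine orbits, compare [9]. The contribution of this note is $(*)$, the resulting proof, and the constant.

## 2. Standard facts

We use four textbook facts. The first three hold in every Banach space. The fourth is the usual analytic form of the UMD hypothesis.

**(F1) Cosine generators** [1, §3.14]. The domain $D(A)$ is dense. For $x\in D(A)$, the function $C(\cdot)x$ is twice continuously differentiable, and its derivative at $0$ vanishes.

**(F2) The square root** ([2]; see also [10, Chapter 3]). By (2), $\|\lambda^2(\lambda^2-A)^{-1}\|\le M$ for $\lambda>0$, so $-A$ is sectorial. Its square root $B$ is closed, satisfies $B^2=-A$, and is given on $D(A)$ by Balakrishnan's formula

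$$Bx=\frac2\pi\int_0^\infty(\lambda^2-A)^{-1}(-A)x\,d\lambda .$$

**(F3) Generators and Laplace transforms** ([1, Theorem 3.1.7] and [6, II.3.11]). Let $U:\mathbb R\to\mathcal L(X)$ be strongly continuous and exponentially bounded, and let $G$ be a closed operator. Suppose that for both signs and all large $\lambda$, the operator $\lambda\mp G$ is invertible and

$$(\lambda\mp G)^{-1}x=\int_0^\infty e^{-\lambda t}U(\pm t)x\,dt\qquad(x\in X).$$

Then $U$ is a $C_0$-group with generator $G$.

**(F4) UMD spaces** (Burkholder and Bourgain; see [13, Chapter 5]). The space $X$ is UMD if and only if the truncated Hilbert transforms

$$H_\varepsilon f(s)=\frac1\pi\int_{|s-r|>\varepsilon}\frac{f(r)}{s-r}\,dr$$

converge strongly on $L^2(\mathbb R;X)$, as $\varepsilon\downarrow0$, to a bounded operator $H$.

## 3. Proof of the theorem

### Step 1. The square root

Let $x\in D(A)$. By (2),

$$(\lambda^2-A)^{-1}(-A)x=x-\lambda^2(\lambda^2-A)^{-1}x=\int_0^\infty\lambda e^{-\lambda r}\big(x-C(r)x\big)\,dr .$$

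Integrate over $\lambda>0$ and use $\int_0^\infty\lambda e^{-\lambda r}\,d\lambda=r^{-2}$. By (F2),

$$Bx=\frac2\pi\int_0^\infty\frac{x-C(r)x}{r^2}\,dr.\tag{3}$$

Here $x-C(r)x$ is bounded, and it is $O(r^2)$ near $0$ by (F1). So the integral converges absolutely, which also justifies the use of Fubini's theorem.

### Step 2. The identity and the estimate

Fix $x\in D(A)$, $t\in\mathbb R$ and $N>0$, and put

$$f=\mathbf 1_{[0,N]}\,C(\cdot)x,\qquad g(u)=C(t-u)x-C(t+u)x .$$

By (F1), $g(u)/u$ is bounded on $(0,N]$. We need two consequences of (1). First,

$$2C(t-s)C(r)x-2C(t-r)C(s)x=g(s-r),\tag{4}$$

because the two terms $C(t-s-r)x$ cancel. Second, integrating (1) and using that $S$ is odd gives $2S(t)C(r)=S(t+r)+S(t-r)$. Hence

$$\int_0^rg(u)\,du=2S(t)x-S(t-r)x-S(t+r)x=2S(t)\big(x-C(r)x\big).\tag{5}$$

Let $0<\varepsilon<N$. In the first double integral below, exchange $r$ and $s$ on the half of the region where $r>s$, and apply (4):

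$$\begin{aligned}
2\pi\int_0^NC(t-s)H_\varepsilon f(s)\,ds
&=\iint_{\substack{0\le r,s\le N\\ |s-r|>\varepsilon}}\frac{2C(t-s)C(r)x}{s-r}\,dr\,ds\\
&=\iint_{\substack{0\le r,s\le N\\ s-r>\varepsilon}}\frac{g(s-r)}{s-r}\,dr\,ds
=\int_\varepsilon^N(N-u)\,\frac{g(u)}{u}\,du .
\end{aligned}$$

Divide by $2N$ and let $\varepsilon\downarrow0$, using (F4). Since $\frac1u-\frac1N=\int_u^Nr^{-2}\,dr$, Fubini's theorem and (5) give

$$\begin{aligned}
\frac\pi N\int_0^NC(t-s)Hf(s)\,ds
&=\frac12\int_0^N\Big(\frac1u-\frac1N\Big)g(u)\,du\\
&=\frac12\int_0^N\frac1{r^2}\int_0^rg(u)\,du\,dr
=S(t)\int_0^N\frac{x-C(r)x}{r^2}\,dr .
\end{aligned}$$

This is $(*)$. Since $\|f\|_{L^2}\le M\sqrt N\,\|x\|$, the Cauchy–Schwarz inequality yields

$$\Big\|S(t)\int_0^N\frac{x-C(r)x}{r^2}\,dr\Big\|\le\frac\pi N\,M\sqrt N\,\|Hf\|_{L^2}\le\pi hM^2\|x\| .$$

Let $N\to\infty$. By (3),

$$\|S(t)Bx\|\le2hM^2\|x\|\qquad(x\in D(A),\ t\in\mathbb R).\tag{6}$$

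### Step 3. The group

For $x\in D(A)$ define

$$U(t)x=C(t)x+iS(t)Bx .$$

By (6) and the density of $D(A)$, each $U(t)$ extends to an operator on $X$ of norm at most $M+2hM^2$. The orbit $U(\cdot)x$ is continuous for $x\in D(A)$, hence for every $x\in X$ by the uniform bound. Since $C$ is even and $S$ is odd, $U(t)+U(-t)=2C(t)$.

Let $\lambda>0$. On $D(B^2)=D(A)$ we have

$$\lambda^2-A=(\lambda+iB)(\lambda-iB)=(\lambda-iB)(\lambda+iB).$$

The operator $\lambda^2-A$ is bijective, and each factor occurs once on the left and once on the right. So both closed operators $\lambda\pm iB$ are surjective and injective, and hence have bounded inverses.

By (2), the Laplace transform of $S$ is $(\lambda^2-A)^{-1}$. Thus, for $x\in D(A)$,

$$\int_0^\infty e^{-\lambda t}U(\pm t)x\,dt=(\lambda^2-A)^{-1}(\lambda\pm iB)x=(\lambda\mp iB)^{-1}x .$$

By density, the two outer expressions agree for all $x\in X$. By (F3), $U$ is a $C_0$-group with generator $iB$. $\qquad\blacksquare$

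## 4. A by-product: Fattorini's theorem

The proof above does not use Fattorini's existence theorem. In fact that theorem also follows from $(*)$, because the derivation of $(*)$ does not require $C$ to be bounded.

Suppose that $X$ is UMD, $-A$ is sectorial, and $\|C(r)\|\le Ke^{\omega|r|}$ with $\omega\ge0$. Then (2) holds for $\lambda>\omega$. Fix $a>\omega$. By sectoriality, the part of Balakrishnan's integral over $0<\lambda<a$ defines a bounded operator. As in Step 1, for $x\in D(A)$ the remaining part equals

$$\frac2\pi\int_0^\infty k(r)\big(x-C(r)x\big)\,dr,\qquad k(r)=\int_a^\infty\lambda e^{-\lambda r}\,d\lambda=\frac{(1+ar)e^{-ar}}{r^2}.$$

The function $k(r)-r^{-2}$ is bounded on $(0,1]$, and $k(r)e^{\omega r}$ is integrable on $[1,\infty)$. Hence there is $Q\in\mathcal L(X)$ with

$$Bx=\frac2\pi\int_0^1\frac{x-C(r)x}{r^2}\,dr+Qx\qquad(x\in D(A)).$$

Now $(*)$ with $N=1$ gives $\|S(t)Bx\|\le K'e^{a|t|}\|x\|$ for some constant $K'$. Step 3, with this bound and $\lambda>a$, shows that $iB$ generates a $C_0$-group.
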